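\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{maincons}{Main Construction}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Ca}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\comm}{[\;\cdot\;,\;\cdot\;]}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\area}{area}
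\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[The commutator of octonions]{Contracting the $120$-th power\\ of the commutator of unit octonions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to homotopy, the commutator has order $12$ on the unit quaternions and order $120$ on the unit octonions. P\"uttmann made the first of these facts concrete by constructing a null-homotopy of the $12$-th power. We give piecewise algebraic formulas for null-homotopies in both cases. They extend to every null-homotopic word in two unit octonions and to every null-homotopic word in any number of unit quaternions. We also show that no null-homotopy of a nonzero power of the quaternionic commutator commutes with a nontrivial automorphism. The main tool is a cocycle for the action of $\Sph^3$ on traceless symmetric $3\times 3$ matrices. It also leads to an explicit homotopy which shows that $240$ annihilates the suspended octonionic Hopf map, and to elementary formulas for selfmaps of $\HP^n$ of all odd square degrees.
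\end{abstract}

\maketitle

\section{Introduction}
Two of the four normed division algebras fail to be commutative, the quaternions $\H$ and the octonions $\Ca$. Throughout the paper let
\begin{gather*}
  (\K,S,N) = (\H,\Sph^3,12) \quad\text{or}\quad (\K,S,N) = (\Ca,\Sph^7,120).
\end{gather*}
The commutator
\begin{gather*}
  \comm : S\times S\to S, \quad (a,b)\mapsto [a,b] = aba^{-1}b^{-1}
\end{gather*}
factors through $S\wedge S$, and the induced map generates $\pi_6(\Sph^3)\approx\Z_{12}$ and $\pi_{14}(\Sph^7)\approx\Z_{120}$, respectively (see \cite{james}, \cite{toda}). In particular $\comm^N$ is null-homotopic, but the computation of these groups does not exhibit a null-homotopy.

For the quaternions, the task of finding one was called the Serre problem by Dur\'an and Rigas \cite{duranrigas}. It was solved by P\"uttmann \cite{puttmann}, who contracted the maps $[a,b]^{12}$ and $[a,b^{12}]$. His deformation passes through bundles with total spaces $\mathrm{Sp}(2)$, $\mathrm{Spin}(7)$, $\Gtwo$, and $\mathrm{SU}(3)$, and part of it is defined by lifting a family of curves horizontally. It depends on $\Sph^3$ being a subgroup of these Lie groups. For the octonions we know of no earlier explicit null-homotopy of any nonzero power of the commutator.

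We treat both algebras, and all words, by a different method. Any two octonions lie in an associative subalgebra. Hence, each element $w$ of the free group $F_2$ on the letters $a,b$ defines a \emph{word map} $w:S\times S\to S$. For $w\in[F_2,F_2]$ let $\area(w)$ be the integer $n$ with $w\equiv[a,b]^n$ modulo $[[F_2,F_2],F_2]$.

\begin{maincons}
We give explicit formulas for homotopies
\begin{gather*}
  \Sph^7\times\Sph^7\times[0,1]\to\Sph^7 \quad\text{and}\quad
  \Sph^3\times\Sph^3\times[0,1]\to\Sph^3
\end{gather*}
from $\comm^{120}$ and from $\comm^{12}$, respectively, to the constant map $1$. More generally, we do this for every null-homotopic word map $w:S\times S\to S$. These are precisely the words in $[F_2,F_2]$ whose area is divisible by $N$.
\end{maincons}

The formulas consist of algebraic operations, square roots, finitely many case distinctions, and the diagonalization of symmetric $3\times3$ matrices. No differential equation has to be solved. The homotopy groups quoted above are needed only to see that no other words are null-homotopic.

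\smallskip

For the quaternions the number of letters can be arbitrary.

\begin{thm}
\label{laws}
Let $w$ be an element of the free group $F_n$. The word map $w:(\Sph^3)^n\to\Sph^3$ is null-homotopic if and only if $w$ is a product of elements $[u,v]^{\pm12}$ and $[[u,v],v]^{\pm1}$ with $u,v\in F_n$. Each such factorization yields an explicit null-homotopy.
\end{thm}

We have no counterpart of this theorem for words in three or more octonions, where associators enter.

\smallskip

The commutator commutes with all automorphisms of $\K$, whereas our formulas single out the basis $\qi,\qj,\qk$ of $\Imag\H$. This cannot be avoided. Using exotic spheres, Dur\'an and Rigas \cite{duranrigas} showed that the $12$-th power of Dur\'an's generator of $\pi_6(\Sph^3)$ has no $\SO(3)$-equivariant null-homotopy. For the commutator a degree argument excludes every power and every nontrivial subgroup of $\SO(3)$.

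\begin{thm}
\label{nosymmetry}
Let $n\neq0$ and let $\varphi\neq\id$ be an automorphism of $\H$. There is no homotopy $H_t$ from $\comm^n:\Sph^3\times\Sph^3\to\Sph^3$ to a constant map such that $H_t\circ(\varphi\times\varphi)=\varphi\circ H_t$ for all $t$. Consequently, no nonzero power of the octonionic commutator has a $\Gtwo$-equivariant null-homotopy.
\end{thm}

We give two applications. The first one carries P\"uttmann's explanation of the number $24$ over to the number $240$, the order of the stable groups $\pi_{n+7}(\Sph^n)$. Consider the Hopf map
\begin{gather*}
  h:\Sph^{15}\to\Sph^8,\quad (x,y)\mapsto(\abs{x}^2-\abs{y}^2,\,2x\bar y).
\end{gather*}

\begin{cons}
\label{hopfcons}
We write down a selfmap $\chi_1$ of $\Sph^{15}$ of degree $120$ and a homotopy from the suspension $\Sigma(h\circ\chi_1)$ to the same map with the suspension coordinate reversed. In particular, $240\,[\Sigma h]=0$ in $\pi_{16}(\Sph^9)$.
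\end{cons}

The second application comes from the main tool. Sullivan \cite{sullivan} used \'etale homotopy theory to prove that $\HP^\infty$, and hence each $\HP^n$, has selfmaps that act on $H_4$ by any given odd square. On $\HP^n$ such maps can be written down directly.

\begin{cons}
\label{sullivancons}
For every $n\ge1$ and every odd $k\ge3$ we give a formula for a selfmap of $\HP^n$ that acts on $H_4(\HP^n)$ as multiplication by $k^2$.
\end{cons}

\section{Outline of the Main Construction}
The numbers $12$ and $120$ appear in our construction as greatest common divisors:
\begin{gather}
\label{bezout}
  12=\binom{5^2}{2}-8\binom{3^2}{2}, \qquad
  120=11\binom{5^4}{2}-662\binom{3^4}{2}.
\end{gather}
The four binomial coefficients are $300$, $36$, $195000$, and $3240$.

Fix an odd integer $k\ge3$. We write $\sgn x=x/\abs{x}$ for $x\neq0$. For $z\in\C$ set $z^{[k]}=\abs{z}(\sgn z)^k$, with $0^{[k]}=0$. Write $\H=\C\oplus\C\qj$ and $\Ca=\H\times\H$, with the Cayley--Dickson product in the form (see \cite{baez})
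\begin{gather}
\label{product}
  (x_1,x_2)(y_1,y_2)=(x_1y_1-y_2\bar x_2,\;\bar x_1y_2+y_1x_2).
\end{gather}
This identifies $\K$ with $\C^\ell$, where $\ell=2$ or $\ell=4$. The \emph{coordinatewise power maps} $f_\H=f$ and $f_\Ca=f\times f$ are defined by
\begin{gather*}
  f(z+w\qj)=z^{[k]}+w^{[k]}\qj.
\end{gather*}
They preserve norms and restrict to selfmaps of $S$ of degree $m=k^\ell$. The central step shows that they are multiplicative up to homotopy.

\begin{cons}
\label{multcons}
We give a homotopy $M^\K_t:S\times S\to S$ with
\begin{gather*}
  M^\K_0(x,y)=f_\K(xy) \quad\text{and}\quad M^\K_1(x,y)=f_\K(x)f_\K(y).
\end{gather*}
\end{cons}

For this purpose we extend $f$ to a cocycle $\psi$ for an action of $\Sph^3$ on $\R^5\smallsetminus\{0\}$. The homotopy $M^\H$ is then a single formula. In the product \eqref{product} a quaternion is multiplied from both sides, so $M^\Ca$ requires homotopies for the left and the right multiplication that are compatible with each other. They come from $\psi$ and an equivariant, null-homotopic selfmap of $\R^5\smallsetminus\{0\}$.

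The other two steps are elementary.

\begin{cons}
\label{powercons}
We deform $f_\K:S\to S$ to the power map $x\mapsto x^m$.
\end{cons}

\begin{cons}
\label{wordcons}
For each $w\in[F_2,F_2]$ we deform the word map $w$ to $\comm^{\area(w)}$.
\end{cons}

Constructions\,\ref{multcons} and \ref{powercons} contract the word $a^mb^m(ab)^{-m}$, whose area is $\binom m2$. Construction\,\ref{wordcons} turns this into a null-homotopy of the $\binom m2$-th power of the commutator. The cases $k=3$ and $k=5$ are then combined by \eqref{bezout}.

\smallskip

Several of the underlying ideas are classical. For the relation between the multiplicativity of power maps and the order of the commutator see \cite{jamesmult} and \cite{arkowitz}. Fiberwise $k$-th power maps, and greatest common divisors over different $k$, are the basis of Adams' work on the $J$-homomorphism \cite{adams}. Maps between classifying spaces are assembled from homomorphisms on subgroups, after $p$-completion, in \cite{dmw} and \cite{jmo}. An $\SO(3)$-equivariant selfmap of $\Sph^4$ of degree zero was found by Floyd (see \cite{conner}). Construction\,\ref{wordcons} is an explicit form of G.\,W.~Whitehead's nilpotency argument \cite{whitehead}.

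\smallskip

Section\,\ref{cocycle} contains the cocycle and a null-homotopy of Floyd's map. Construction\,\ref{multcons} is performed in section\,\ref{mult}. Section\,\ref{words} supplies Constructions\,\ref{powercons} and \ref{wordcons}, completes the Main Construction, and proves Theorem\,\ref{laws}. Theorem\,\ref{nosymmetry} is proved in section\,\ref{symmetry}, and the two applications follow in section\,\ref{applications}.

\section{A cocycle that extends the coordinatewise power map}
\label{cocycle}

\subsection{Two power maps}
Since $k$ is odd, $z^{[k]}=z$ for real $z$. Hence, $f$ is the identity on $\R+\R\qj$. Moreover,
\begin{gather*}
  f(\bar x)=\overline{f(x)} \quad\text{and}\quad f(\mu x)=\mu^{[k]}f(x)\quad\text{for $\mu\in\C$.}
\end{gather*}
Let $\Sph^1\subset\C$ be the unit circle and let $G=\Sph^1\cup\Sph^1\qj$ be its normalizer in $\Sph^3$. Set
\begin{gather*}
  \omega=\tfrac{1}{\sqrt2}(1+\qj),\qquad G'=\omega G\bar\omega,\qquad f'(x)=f(x\omega)\bar\omega.
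\end{gather*}
Conjugation by $\omega$ interchanges the axes $\R\qi$ and $\R\qk$. It preserves the group $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$, which is thus contained in $G\cap G'$.

\begin{lem}
\label{equivariance}
For $x\in\H$, $g\in G$, and $g'\in G'$ we have
\begin{gather*}
  f(xg)=f(x)f(g) \quad\text{and}\quad f'(xg')=f'(x)f'(g').
\end{gather*}
The maps $f$ and $f'$ agree on $Q$.
\end{lem}

\begin{proof}
It suffices to check the first identity for $g\in\Sph^1$ and for $g=\qj$. There it follows from $(z+w\qj)g=zg+w\bar g\qj$ and $(z+w\qj)\qj=-w+z\qj$. For $g'=\omega g\bar\omega$ we obtain
\begin{gather*}
  f'(xg')=f(x\omega g)\bar\omega=f'(x)\,\omega f(g)\bar\omega.
\end{gather*}
Since $f'(1)=1$, this gives $f'(g')=\omega f(g)\bar\omega$ and the second identity. On $Q$ the map $f$ is the identity if $k\equiv1 \bmod 4$ and conjugation by $\qj$ if $k\equiv3 \bmod 4$. In both cases it commutes with conjugation by $\omega$, so $f'=f$ on $Q$.
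\end{proof}

\begin{lem}
\label{algebraic}
If $f'(x)=\lambda f(x)$ with $x\neq0$ and $\lambda\in\C$, then $\lambda$ is an algebraic number.
\end{lem}

\begin{proof}
We have $\abs{\lambda}=1$, and the equation is preserved if $x$ is multiplied from the left by a nonzero complex number. For $x\in\R+\R\qj$ we have $f(x)=f'(x)=x$ and $\lambda=1$. Thus we may assume that $x=1+u\qj$ with $u\in\C\smallsetminus\R$. The equation $f(x(1+\qj))=\lambda f(x)(1+\qj)$ has the two components
\begin{gather*}
  (1\pm u)^{[k]}=\lambda\,(1\pm u^{[k]}).
\end{gather*}
Comparing absolute values gives $\Real u^{[k]}=\Real u$, so $u^{[k]}=u$ or $u^{[k]}=\bar u$. Set $n=k-1$ in the first case and $n=k+1$ in the second. Then
\begin{gather*}
  (\sgn u)^n=1 \quad\text{and}\quad \lambda=\sgn(1+u)^n=\sgn(1-u)^n.
\end{gather*}
Hence, the argument $\theta$ of $u$ and the argument $\eta$ of $(1+u)(1-\bar u)=1-\abs{u}^2+2\qi\abs{u}\sin\theta$ are rational multiples of $\pi$. They satisfy
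\begin{gather*}
  (1-\abs{u}^2)\sin\eta=2\abs{u}\sin\theta\cos\eta,
\end{gather*}
and $\sin\eta\neq0$ because $u$ is not real. Therefore $\abs{u}$ is algebraic, and so are $u$ and $\lambda$.
\end{proof}

Fix a transcendental number $\zeta\in\Sph^1$, for instance $\zeta=e^{\qi}$. For real numbers $\alpha,\beta\ge0$, not both zero, set
\begin{gather*}
  f_{\alpha,\beta}(x)=\alpha f(x)+\beta\zeta f'(x).
\end{gather*}
This map has no zero on $\Sph^3$. Indeed, at a zero we would have $\alpha=\beta$ and $f'(x)=-\bar\zeta f(x)$, which Lemma\,\ref{algebraic} excludes.

\subsection{The cocycle}
Let $Y\approx\R^5\smallsetminus\{0\}$ be the space of nonzero traceless symmetric endomorphisms of $\Imag\H$. A unit quaternion $x$ acts on $Y$ by $x\cdot A=C_xAC_x^{-1}$, where $C_x(v)=xv\bar x$. With respect to the basis $\qi,\qj,\qk$ let
\begin{gather*}
  P=\diag(2,-1,-1) \quad\text{and}\quad P'=\diag(1,1,-2).
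\end{gather*}
If $A\in Y$ has the eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$, then
\begin{gather*}
  A=q\cdot(\alpha P+\beta P'),\qquad 3\alpha=\lambda_1-\lambda_2,\quad 3\beta=\lambda_2-\lambda_3
\end{gather*}
for some $q\in\Sph^3$. For $x\in\Sph^3$ we define
\begin{gather*}
  \psi(x,A)=\sgn\bigl(f_{\alpha,\beta}(xq)\,f_{\alpha,\beta}(q)^{-1}\bigr).
\end{gather*}

\begin{thm}
\label{cocyclethm}
The map $\psi:\Sph^3\times Y\to\Sph^3$ is well-defined and continuous. It satisfies $\psi(x,P)=f(x)$, $\psi(-x,A)=-\psi(x,A)$, and
\begin{gather}
\label{cocycleid}
  \psi(xy,A)=\psi(x,y\cdot A)\,\psi(y,A).
\end{gather}
\end{thm}

\begin{proof}
The quaternion $q$ is unique up to right multiplication by an element $g$ of the isotropy group of $\alpha P+\beta P'$. This group is $G$ if $\beta=0$, it is $G'$ if $\alpha=0$, and it is $Q$ otherwise. In all three cases Lemma\,\ref{equivariance} provides a unit quaternion $\tilde g$ with $f_{\alpha,\beta}(yg)=f_{\alpha,\beta}(y)\tilde g$ for all $y$. The factor $\tilde g$ cancels in the definition of $\psi$.

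The map $(x,q,\alpha,\beta)\mapsto(x,q\cdot(\alpha P+\beta P'))$ onto $\Sph^3\times Y$ is proper and hence a quotient map. Thus $\psi$ is continuous. The first two identities are immediate. For \eqref{cocycleid} note that $y\cdot A=yq\cdot(\alpha P+\beta P')$ and
\begin{gather*}
  f_{\alpha,\beta}(xyq)f_{\alpha,\beta}(q)^{-1}
  =f_{\alpha,\beta}(xyq)f_{\alpha,\beta}(yq)^{-1}\,f_{\alpha,\beta}(yq)f_{\alpha,\beta}(q)^{-1}.\qedhere
\end{gather*}
\end{proof}

We extend $\psi$ continuously to $\H\times Y$ by $\psi(\lambda x,A)=\lambda\psi(x,A)$ for $\lambda\in\R$. Then $\abs{\psi(x,A)}=\abs{x}$, and \eqref{cocycleid} holds for $x\in\H$ and $y\in\Sph^3$.

\begin{rem}
The cocycle lifts the cohomogeneity one action of $\Sph^3$ on the unit sphere $\Sph^4\subset Y$ to the trivial principal $\Sph^3$-bundle. Lifts of this action to principal bundles were described by Grove and Ziller \cite{groveziller}. What we need in addition is a concrete trivialization, and it is supplied by the maps $f_{\alpha,\beta}$.
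\end{rem}

\subsection{A null-homotopy of Floyd's map}
Set
\begin{gather*}
  \gamma(A)=A^2-\tfrac13\tr(A^2)\id.
\end{gather*}
If $\gamma(A)=0$, then the three eigenvalues of $A$ have the same absolute value. Since their sum is zero, $A=0$. Hence, $\gamma$ is a selfmap of $Y$. It satisfies $\gamma(x\cdot A)=x\cdot\gamma(A)$ and $\gamma(P)=P$. Let $J$ be the skew-symmetric endomorphism $v\mapsto\qi\times v$ of $\Imag\H$, and for $s\in[0,1]$ set
\begin{gather*}
  \gamma_s(A)=(1-s)P+s\gamma(A)+s(1-s)(JA-AJ).
\end{gather*}

\begin{lem}
\label{floyd}
Each $\gamma_s$ maps $Y$ to $Y$. We have $\gamma_0\equiv P$ and $\gamma_1=\gamma$.
\end{lem}

\begin{proof}
All three summands are symmetric and traceless. Suppose that $\gamma_s(A)=0$ with $0<s<1$. An endomorphism that commutes with $A$ or with $J$ is perpendicular to $JA-AJ$ with respect to the trace form. This applies to $\gamma(A)$ and to $P$, so $JA=AJ$. Then $A=\lambda P$ for some $\lambda\in\R$, and $\gamma_s(A)=(1-s+s\lambda^2)P\neq0$, a contradiction.
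\end{proof}

\section{The homotopy between $f_\K(xy)$ and $f_\K(x)f_\K(y)$}
\label{mult}

\subsection{The quaternions}
For $b\in\Sph^3$ and $t\in[0,1]$ let
\begin{gather*}
  B_t(b)=(1-t)P+t\,(b\cdot P).
\end{gather*}
Both $P$ and $b\cdot P$ have determinant $2$, so neither is a negative multiple of the other. Hence, $B_t(b)\in Y$. For $x\in\H$ and $y\in\Sph^3$ set
\begin{gather}
\label{quathom}
  M^\H_t(x,y)=\psi\bigl(x,B_{1-t}(y)\bigr)\,f(y).
\end{gather}
Theorem\,\ref{cocyclethm} gives
\begin{gather*}
  M^\H_0(x,y)=\psi(x,y\cdot P)\psi(y,P)=f(xy) \quad\text{and}\quad M^\H_1(x,y)=f(x)f(y).
\end{gather*}
This is Construction\,\ref{multcons} for the quaternions.

\subsection{A factorization of the octonionic product}
For $r\in[0,1]$ write $\hat r=\sqrt{1-r^2}$. Each unit octonion has the form $x=(\hat ra,rb)$ with $a,b\in\Sph^3$. Here $b$ is arbitrary if $r=0$, and $a$ is arbitrary if $r=1$. Define three isometries of $\H\times\H$ by
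\begin{gather*}
  D_{a,b}(c,d)=(ac,d\bar b),\qquad E_{a,b}(u,v)=(u,\bar avb),\\
  R_r(u,v)=(\hat ru-rv,\;ru+\hat rv).
\end{gather*}
For $y=(c,d)$ formula \eqref{product} reads
\begin{gather}
\label{factor}
  xy=(\hat r\,ac-r\,d\bar b,\;\hat r\,\bar ad+r\,cb)=E_{a,b}R_rD_{a,b}(y).
\end{gather}
Note also that $f_\Ca(x)=(\hat rf(a),rf(b))$. We have to move $f_\Ca$ past the three factors in \eqref{factor}, in a way that does not depend on $b$ if $r=0$ and does not depend on $a$ if $r=1$.

\subsection{The rotation}
Let $e_r=\hat r+r\qj$ and
\begin{gather*}
  T(z_1+w_1\qj,\;z_2+w_2\qj)=(z_1+z_2\qj,\;w_1+w_2\qj).
\end{gather*}
For $(r,t)\in[0,1]^2$ define a norm preserving selfmap of $\H\times\H$ by
\begin{gather*}
  \Theta_{r,t}=T\circ\bigl(M^\H_t(\,\cdot\,,e_r)\times M^\H_t(\,\cdot\,,e_r)\bigr)\circ T.
\end{gather*}

\begin{lem}
\label{rotation}
We have $\Theta_{r,1}=R_r\circ f_\Ca$. If $t=0$ or $r\in\{0,1\}$, then $\Theta_{r,t}=f_\Ca\circ R_r$.
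\end{lem}

\begin{proof}
The involution $T$ permutes the complex coordinates and hence commutes with $f_\Ca$. It satisfies $TR_rT(u,v)=(ue_r,ve_r)$. The cases $t=0$ and $t=1$ now follow from $M^\H_0(u,e_r)=f(ue_r)$ and $M^\H_1(u,e_r)=f(u)e_r$. If $r\in\{0,1\}$, then $e_r\cdot P=P$, so $M^\H_t(u,e_r)$ is independent of $t$.
\end{proof}

\subsection{Multiplication from both sides}
For $a,b,x\in\Sph^3$ and $s,t\in[0,1]$ set
\begin{gather*}
  g_{s,t}(x)=f(a)\;\psi\bigl(\bar a,\gamma_s(x\cdot B_t(b))\bigr)\;\psi\bigl(x,\gamma(B_t(b))\bigr).
\end{gather*}
We suppress the dependence on $a$ and $b$ in the notation. The map $g_{s,t}$ is odd. We extend it to a norm preserving selfmap of $\H$ by $g_{s,t}(\lambda x)=\lambda g_{s,t}(x)$ for $\lambda\in\R$. The extension is continuous in all variables.

\begin{lem}
\label{square}
We have $g_{0,0}=f$. The map $g_{0,t}$ does not depend on $a$, and $g_{s,0}$ does not depend on $b$. Moreover,
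\begin{gather*}
  g_{1,t}(ax)=f(a)\,g_{0,t}(x) \quad\text{and}\quad
  g_{s,1}(x\bar b)\,f(b)=g_{s,0}(x).
\end{gather*}
\end{lem}

\begin{proof}
Let $\abs{x}=1$. Since $\gamma_0\equiv P$, $f(a)f(\bar a)=1$, and $B_0(b)=P=\gamma(P)$, we have
\begin{gather*}
  g_{0,t}(x)=\psi\bigl(x,\gamma(B_t(b))\bigr),\qquad
  g_{s,0}(x)=f(a)\,\psi\bigl(\bar a,\gamma_s(x\cdot P)\bigr)\,f(x).
\end{gather*}
This proves the first three claims. Let $A=\gamma(B_t(b))$. The equivariance of $\gamma_1=\gamma$ and \eqref{cocycleid} yield
\begin{gather*}
  g_{1,t}(ax)=f(a)\,\psi(\bar a,ax\cdot A)\,\psi(ax,A)=f(a)\,\psi(x,A)=f(a)\,g_{0,t}(x).
\end{gather*}
Finally, $B_1(b)=b\cdot P$ is fixed by $\gamma$, so
\begin{gather*}
  g_{s,1}(x\bar b)f(b)=f(a)\,\psi\bigl(\bar a,\gamma_s(x\cdot P)\bigr)\,\psi(x\bar b,b\cdot P)\,\psi(b,P).
\end{gather*}
By \eqref{cocycleid} the product of the last two factors is $f(x)$.
\end{proof}

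In particular,
\begin{gather}
\label{corners}
  g_{1,0}(ac)=f(a)f(c),\quad g_{0,1}(d\bar b)=f(d)\overline{f(b)},\quad
  \overline{f(a)}\,g_{1,1}(v)f(b)=f(\bar avb).
\end{gather}

\subsection{The octonions}
For $\rho\in[0,1]$ and $(r,t)$ on the boundary of the square $[0,1]^2$ set
\begin{gather*}
  \Lambda^\rho_{r,t}=\begin{cases}
    (g_{0,0}\times g_{\rho,\rho})\circ R_r & \text{if $t=0$,}\\
    R_r\circ(g_{\rho,0}\times g_{0,\rho}) & \text{if $t=1$,}\\
    g_{\rho t,0}\times g_{\rho(1-t),\rho} & \text{if $r=0$,}\\
    (g_{0,\rho t}\times g_{\rho,\rho(1-t)})\circ R_1 & \text{if $r=1$.}
  \end{cases}
\end{gather*}
The four cases agree at the corners. This is immediate except at $(r,t)=(1,1)$, where it holds because $R_1(u,v)=(-v,u)$ and $g_{0,\rho}$ is odd. By Lemma\,\ref{rotation} we have $\Lambda^0_{r,t}=\Theta_{r,t}$ on the whole boundary.

We therefore place $\Theta$ on a concentric square of half the size and use $\Lambda$ on the frame around it. Let $o=(\frac12,\frac12)$. For $p=(r,t)\in[0,1]^2$ set $\delta=4\max\{\abs{r-\frac12},\abs{t-\frac12}\}$ and
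\begin{gather*}
  \Omega_p=\begin{cases}
    \Theta_{o+2(p-o)} & \text{if $0\le\delta\le1$,}\\[1mm]
    \Lambda^{\delta-1}_{o+2(p-o)/\delta} & \text{if $1\le\delta\le2$.}
  \end{cases}
\end{gather*}
This is a norm preserving selfmap of $\H\times\H$ that depends continuously on $(a,b,p)$. On the boundary of the square, $\Omega_p=\Lambda^1_p$.

\begin{thm}
\label{octhom}
The formula
\begin{gather*}
  M^\Ca_t(x,y)=E_{f(a),f(b)}\circ\Omega_{r,t}\circ D_{a,b}\,(y),\qquad x=(\hat ra,rb),
\end{gather*}
defines a homotopy $\Sph^7\times\Sph^7\times[0,1]\to\Sph^7$ from $f_\Ca(xy)$ to $f_\Ca(x)f_\Ca(y)$.
\end{thm}

\begin{proof}
The right hand side is a unit vector that depends continuously on $(a,b,r,y,t)$. Let $y=(c,d)$. By Lemma\,\ref{square}, its value for $r=0$ is
\begin{gather*}
  \bigl(g_{t,0}(ac),\;\overline{f(a)}\,g_{1-t,1}(d\bar b)f(b)\bigr)
  =\bigl(g_{t,0}(ac),\;\overline{f(a)}\,g_{1-t,0}(d)\bigr),
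\end{gather*}
which does not depend on $b$. Its value for $r=1$ is
\begin{gather*}
  \bigl(g_{0,t}(-d\bar b),\;\overline{f(a)}\,g_{1,1-t}(ac)f(b)\bigr)
  =\bigl(g_{0,t}(-d\bar b),\;g_{0,1-t}(c)f(b)\bigr),
\end{gather*}
which does not depend on $a$. Since $(a,b,r)\mapsto x$ is a continuous surjection of compact Hausdorff spaces, $M^\Ca$ is well-defined and continuous.

Let $(u,v)=R_rD_{a,b}(y)$, so that $xy=(u,\bar avb)$ by \eqref{factor}. Using \eqref{corners} we obtain
\begin{gather*}
  M^\Ca_0(x,y)=\bigl(f(u),\;\overline{f(a)}\,g_{1,1}(v)f(b)\bigr)=\bigl(f(u),f(\bar avb)\bigr)=f_\Ca(xy)
\end{gather*}
and
\begin{align*}
  M^\Ca_1(x,y)&=E_{f(a),f(b)}R_r\bigl(f(a)f(c),\,f(d)\overline{f(b)}\bigr)\\
  &=E_{f(a),f(b)}R_rD_{f(a),f(b)}\bigl(f_\Ca(y)\bigr).
\end{align*}
By \eqref{factor} the last expression is $f_\Ca(x)f_\Ca(y)$.
\end{proof}

This completes Construction\,\ref{multcons}.

\section{From power maps to commutators}
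\label{words}

\subsection{The deformation between $f_\K$ and the $m$-th power}
We perform Construction\,\ref{powercons}. It suffices to give a homotopy $S\times[0,1]\to\K\smallsetminus\{0\}$ and to apply $\sgn$ afterwards.

Let $p_l$ be the selfmap of $\K=\C^\ell$ that replaces the $l$-th coordinate $z$ by $z^{[k]}$. Then $f_\K=p_1\circ\dots\circ p_\ell$. Let $U_1=\id$. For $l\ge2$ let $U_l$ be the linear map that replaces the pair of coordinates $(z_1,z_l)$ by $(-z_l,z_1)$. Then $p_l=U_lp_1U_l^{-1}$. The eigenvalues of $U_l$ lie in $\{1,\pm\qi\}$, so $U_{l,s}=(1-s)U_l+s\id$ is invertible for $s\in[0,1]$. Hence,
\begin{gather*}
  (U_{1,s}\,p_1U_{1,s}^{-1})\circ\dots\circ(U_{\ell,s}\,p_1U_{\ell,s}^{-1})
\end{gather*}
has no zero on $S$. It deforms $f_\K$ to the map $(z,z')\mapsto(z^{[m]},z')$, where $z\in\C$ and $z'\in\C^{\ell-1}$. For $x=(z,z')\in S$ we continue with
\begin{gather*}
  (1-s)(z^{[m]},z')+s\,x^m+s(1-s)(0,\qi z').
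\end{gather*}
The power $x^m$ is a real linear combination of $1$ and $x$. For $0<s<1$ the second component of this expression is therefore a non-real multiple of $z'$, and it vanishes only if $z'=0$. In that case $x=z\in\Sph^1$ and the expression equals $z^m\neq0$.

\subsection{The deformation between a word and a power of the commutator}
We perform Construction\,\ref{wordcons}. Let $w\in[F_2,F_2]$. Sorting the letters of $w$ by transpositions of neighbours produces a factorization
\begin{gather*}
  w=\prod_l w_l\,[a,b]^{\epsilon_l}w_l^{-1},\qquad w_l\in F_2,\quad\epsilon_l=\pm1,\quad\sum_l\epsilon_l=\area(w).
\end{gather*}
For $x\in S$ and $s\in[0,1]$ set
\begin{gather*}
  x_s^+=\sgn\Bigl(\Real x+\tfrac s2+\bigl(1-s+s\max\{0,-\Real x\}\bigr)(x-\Real x)\Bigr),
  \qquad x_s^-=-(-x)_s^+.
\end{gather*}
The argument of $\sgn$ is real only if $x=\pm1$, or if $s=1$ and $\Real x\ge0$. In these cases it is not zero. We have $x_0^\pm=x$. Moreover, $x_1^+=1$ if $\Real x\ge0$, and $x_1^-=-1$ if $\Real x\le0$.

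All of $a_s^\pm$ and $b_s^\pm$ lie in the associative subalgebra generated by $1$, $a$, and $b$. Thus we can deform $w$ by
\begin{gather*}
  \prod_l w_l(a_s^-,b_s^-)\,[a_s^+,b_s^+]^{\epsilon_l}\,w_l(a_s^-,b_s^-)^{-1}.
\end{gather*}
Consider $s=1$. If $\Real a\ge0$ or $\Real b\ge0$, then $[a_1^+,b_1^+]=1$. Otherwise $a_1^-=b_1^-=-1$, and all conjugating factors are $\pm1$. In both cases the product equals $[a_1^+,b_1^+]^{\area(w)}$. The homotopy $[a_{1-s}^+,b_{1-s}^+]^{\area(w)}$ leads from there to $[a,b]^{\area(w)}$.

\subsection{Completion of the Main Construction}
\label{completion}
Let $L_t$ be the concatenation of the three homotopies
\begin{gather*}
  (ab)^m\sim f_\K(ab)\sim f_\K(a)f_\K(b)\sim a^mb^m
\end{gather*}
given by Constructions\,\ref{powercons} and \ref{multcons}. Then $(a^mb^m)L_t(a,b)^{-1}$ deforms the word $a^mb^m(ab)^{-m}$ to $1$. One passes from $a^mb^m$ to $(ab)^m$ by replacing a subword $ab$ by $ba$ exactly $\binom m2$ times, and $u\,ab\,v=(u[a,b]u^{-1})\,u\,ba\,v$. Hence, the area of $a^mb^m(ab)^{-m}$ is $\binom m2$. Running the homotopy of Construction\,\ref{wordcons} backwards first, we obtain a homotopy $H^{(k)}_t:S\times S\to S$ with
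\begin{gather*}
  H^{(k)}_0(a,b)=[a,b]^{\binom m2},\qquad H^{(k)}_1(a,b)=1,\qquad m=k^\ell.
\end{gather*}
Powers of a single octonion multiply as usual. Therefore \eqref{bezout} gives the following result, in which products and powers are taken pointwise.

\begin{thm}
\label{finalthm}
For $\K=\Ca$, the homotopy
\begin{gather*}
  \bigl(H^{(5)}_t\bigr)^{11}\,\bigl(H^{(3)}_t\bigr)^{-662}
\end{gather*}
deforms $\comm^{120}$ to $1$. For $\K=\H$, the homotopy $H^{(5)}_t\bigl(H^{(3)}_t\bigr)^{-8}$ deforms $\comm^{12}$ to $1$.
\end{thm}

If $w\in[F_2,F_2]$ has area $jN$, then Construction\,\ref{wordcons}, followed by the $j$-th power of this homotopy, deforms $w$ to $1$.

Any homotopy $W_t$ from a word $w\in[F_2,F_2]$ to $1$ can be normalized. Set
\begin{gather}
\label{normalize}
  W'_t(a,b)=W_t(a,b)W_t(a,1)^{-1},\qquad W''_t(a,b)=W'_t(a,b)W'_t(1,b)^{-1}.
\end{gather}
Then $W''_t$ also deforms $w$ to $1$, and $W''_t(a,1)=W''_t(1,b)=1$ for all $t$.

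It remains to see that there are no other null-homotopic words. Let $w\in F_2$ be null-homotopic. The degrees of $w(\,\cdot\,,1)$ and $w(1,\,\cdot\,)$ are the two exponent sums of $w$. They vanish, so $w\in[F_2,F_2]$. By Construction\,\ref{wordcons} and \eqref{normalize}, the map $S\wedge S\to S$ induced by $\comm^{\area(w)}$ is null-homotopic. It represents $\area(w)$ times a generator of $\Z_N$. Hence, $N$ divides $\area(w)$.

\subsection{Proof of Theorem\,\ref{laws}}
Let $V\subset F_n$ be the normal subgroup that consists of the products in the statement. The words $[a,b]^{12}$ and $[[a,b],b]$ have area $12$ and $0$, so the Main Construction contracts them. Substituting $u,v\in F_n$ for $a,b$ and multiplying the homotopies pointwise contracts every element of $V$.

For the converse we use two known results. By a theorem of Levi \cite{levi}, a group that satisfies the law $[[u,v],v]=1$ is nilpotent of class at most $3$ and satisfies $[[x,y],z]=[[y,z],x]$ and $[[x,y],z]^3=1$. Hence, each $w\in F_n$ is congruent modulo $V$ to a word
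\begin{gather*}
  \prod_i x_i^{e_i}\,\prod_{i<j}[x_i,x_j]^{e_{ij}}\prod_{i<j<l}[[x_i,x_j],x_l]^{e_{ijl}}
\end{gather*}
in the generators, with $0\le e_{ij}<12$ and $0\le e_{ijl}<3$. Secondly, the map $[[x,y],z]:(\Sph^3)^3\to\Sph^3$ is not null-homotopic (see \cite{porter}). Its cube is, so its homotopy class has order $3$.

Suppose that $w$ is null-homotopic. Then the displayed word is null-homotopic as well. Setting all but one of the variables equal to $1$ shows that all $e_i$ vanish. Keeping two variables then shows that all $e_{ij}$ vanish, and keeping three shows that all $e_{ijl}$ vanish. Thus $w\in V$. \qed

\section{The absence of symmetric null-homotopies}
\label{symmetry}
We prove Theorem\,\ref{nosymmetry}. The automorphism $\varphi$ is a nontrivial rotation of $\Imag\H$. The commutator commutes with all rotations, so we may assume that the fixed point set of $\varphi$ is $\C$. A homotopy $H_t$ as in the theorem then maps $\Sph^1\times\Sph^1$ to $\Sph^1$. Let
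\begin{gather*}
  \Delta=\{z+r\qj\in\Sph^3 \mid z\in\C,\ r\ge0\}.
\end{gather*}
This is a $2$-disk with boundary $\Sph^1$. The homomorphism
\begin{gather*}
  \Z\approx H_3(\Delta\times\Sph^1,\Sph^1\times\Sph^1)\longrightarrow H_3(\Sph^3,\Sph^1)\approx H_3(\Sph^3)\approx\Z
\end{gather*}
induced by $H_t$ is independent of $t$, and hence zero. For $t=0$ it is multiplication by $nd$, where $d$ is the degree of the commutator as a map $(\Delta\times\Sph^1,\Sph^1\times\Sph^1)\to(\Sph^3,1)$. This map is the composition
\begin{gather*}
  \Delta\times\Sph^1\to\Sph^2\times\Sph^1\to\Sph^3,\qquad
  (a,b)\mapsto(a\qi\bar a,b),\quad (p,e^{\theta\qi})\mapsto e^{\theta p}e^{-\theta\qi},
\end{gather*}
where $\Sph^2\subset\Imag\H$. The interior of $\Delta$ meets each coset $a\Sph^1\neq\Sph^1$ exactly once. So the first map sends the boundary to the circle $\{\qi\}\times\Sph^1$ and the interior homeomorphically onto the complement of this circle. Thus $\pm d$ is the degree of the second map.

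Degrees of maps to $\Sph^3$ add under pointwise multiplication. The factor $e^{-\theta\qi}$ is not surjective and has degree $0$. The factor $e^{\theta p}$ covers $\Sph^3\smallsetminus\{\pm1\}$ twice, and for suitable orientations its Jacobian is $\sin^2\theta$. Hence, $d=\pm2$, which contradicts $nd=0$.

For the octonions, note that $(x_1,x_2)\mapsto(x_1,-x_2)$ and $\varphi\times\varphi$ are automorphisms of the product \eqref{product}. A homotopy that commutes with the first one maps $\Sph^3\times\Sph^3$ to $\Sph^3$. By what we have shown, it cannot also commute with the second one. \qed

\section{The number $240$ and selfmaps of $\HP^n$}
\label{applications}

\subsection{Performance of Construction\,\ref{hopfcons}}
We follow P\"uttmann's argument for the number $24$ in \cite{puttmann}. It uses Dur\'an's formula \cite{duran} for horizontal curves in $\mathrm{Sp}(2)$. This formula involves only two quaternions and therefore makes sense for octonions, too.

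Let $W_s$ be the null-homotopy of the word $[a,b^{120}]$ on $\Sph^7\times\Sph^7$ from the Main Construction, normalized as in \eqref{normalize}. Let $(p,u)$ be a unit vector in $\Imag\Ca\times\Ca$ with $u\neq0$, and let $a=\sgn u$. For $0\le t\le120\pi$ define two unit vectors in $\Ca^2$ by
\begin{align*}
  \chi_1&=(\cos t+p\sin t,\;u\sin t),\\
  \chi_2&=\bigl(-e^{tp}\bar u\sin t,\;a(\cos t-p\sin t)e^{tp}\bar a\bigr).
\end{align*}
For $t=120\pi+s$ with $s\in[0,1]$ set
\begin{gather*}
  \chi_1=(1,0),\qquad \chi_2=\bigl(0,\;W_s(a,-e^{\pi p})\,e^{120(1-s)\pi p}\bigr).
\end{gather*}
At $t=120\pi$ both definitions give $\chi_2=(0,ae^{120\pi p}\bar a)$. If $u\to0$, then $\abs{p}\to1$, so $(\cos t-p\sin t)e^{tp}$ and $-e^{\pi p}$ tend uniformly to $1$. Since $W_s(a,1)=1$, both maps extend continuously to $u=0$. They do not depend on $(p,u)$ for $t=0$ and for $t=120\pi+1$. Hence, they are selfmaps of $\Sigma\Sph^{14}=\Sph^{15}$. Up to a reparametrization of $t$, the map $\chi_1$ multiplies the polar angle of this odd-dimensional sphere by $120$, so it has degree $120$.

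We claim that $h\circ\chi_2=-h\circ\chi_1$. For $t\ge120\pi$ this is clear. For $t\le120\pi$ the norms of the two components of $\chi_2$ are those of $\chi_1$ in reverse order, and
\begin{gather*}
  (-e^{tp}\bar u\sin t)\;a\,e^{-tp}(\cos t+p\sin t)\,\bar a=-(\cos t+p\sin t)\,\bar u\sin t
\end{gather*}
because $\bar ua=\abs{u}$. This proves the claim.

Since $h$ is even, it follows that $\chi_2\neq-\chi_1$ everywhere. Thus $h\bigl(\sgn((1-s)\chi_1+s\chi_2)\bigr)$ deforms $h\circ\chi_1$ to $-h\circ\chi_1$. Suspend this homotopy, and then multiply $\Sph^9\subset\C^5$ by $e^{\pi s\qi}$, $s\in[0,1]$. The result is a homotopy from $\Sigma(h\circ\chi_1)$ to $-\Sigma(-h\circ\chi_1)$. The latter map is $\Sigma(h\circ\chi_1)$ with the suspension coordinate reversed.

\subsection{Performance of Construction\,\ref{sullivancons}}
Let $\Sph^3$ act on $\Sph^{4n+3}\subset\H^{n+1}$ from the right, with quotient $\HP^n$. Define maps $\sigma_n:\Sph^{4n+3}\to Y$ recursively by $\sigma_0(x)=\bar x\cdot P$ and
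\begin{gather*}
  \sigma_n(\hat rv,rx)=\bar x\cdot\gamma_{1-r}\bigl(x\cdot\sigma_{n-1}(v)\bigr),
  \qquad v\in\Sph^{4n-1},\quad x\in\Sph^3,\quad r\in[0,1].
\end{gather*}
By Lemma\,\ref{floyd} the right hand side equals $\gamma(\sigma_{n-1}(v))$ for $r=0$ and $\bar x\cdot P$ for $r=1$. Hence, $\sigma_n$ is well-defined and continuous. By induction, $\sigma_n(vq)=\bar q\cdot\sigma_n(v)$ for $v\in\Sph^{4n+3}$ and $q\in\Sph^3$.

\begin{thm}
The selfmap
\begin{gather*}
  \Psi(v)=\bigl(\psi(x_0,\sigma_n(v)),\ldots,\psi(x_n,\sigma_n(v))\bigr),\qquad v=(x_0,\ldots,x_n),
\end{gather*}
of $\Sph^{4n+3}$ induces a selfmap of $\HP^n$ that acts on $H_4(\HP^n)$ as multiplication by $k^2$.
\end{thm}

\begin{proof}
Let $A=\sigma_n(v)$. By \eqref{cocycleid} we have $\psi(x_lq,\bar q\cdot A)=\psi(x_l,A)\,\psi(q,\bar q\cdot A)$ for all $l$. Thus $\Psi(vq)=\Psi(v)\,\psi(q,\bar q\cdot A)$, and $\Psi$ maps Hopf fibers to Hopf fibers. On the fiber $\{(0,\ldots,0,x)\}$ it is given by
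\begin{gather*}
  x\mapsto\psi(x,\bar x\cdot P)=\psi(\bar x,P)^{-1}=f(x),
\end{gather*}
which has degree $k^2$. The isomorphisms $H_4(\HP^n)\approx\pi_4(\HP^n)\approx\pi_3(\Sph^3)$ are natural for fiber preserving maps, and the claim follows.
\end{proof}

\end{document}
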